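\documentclass{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\bN}{\mathbf N}
\newcommand{\seg}{\mathbin{\#}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\chr}{char}

\title[$N_p$ for Segre Products]{Green-Lazarsfeld Conditions for Segre Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rubei proved that every Segre embedding of a product of complex projective spaces satisfies the Green-Lazarsfeld condition $\mathbf{N}_3$, and Veer proved that $\mathbf{N}_2$ passes from a Hibi ring to its Segre product with a polynomial ring. In this paper, we settle the general question of which conditions $\mathbf{N}_p$ are preserved by Segre products of standard graded algebras. Condition $\mathbf{N}_2$ is preserved over every field, $\mathbf{N}_3$ is preserved exactly when the characteristic is not $3$, and no higher condition is preserved. We also prove results for all $p$ when one factor is sufficiently positive. As applications, we find the Green-Lazarsfeld index of every Segre embedding in every characteristic and, outside characteristic $3$, classify the matroids whose base rings satisfy $\mathbf{N}_p$ for $p \ge 3$.
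\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $R$ and $R'$ be standard graded $k$-algebras. Their Segre product is the algebra $R \seg R' = \bigoplus_{d \ge 0} R_d \otimes_k R'_d$. If $R$ and $R'$ are the coordinate rings of projective varieties $X$ and $Y$, then $R \seg R'$ is the coordinate ring of $X \times Y$ in its Segre embedding. Being defined by quadrics and being Koszul both pass to Segre products \cite{BF}. The first of these properties is the Green-Lazarsfeld condition $\bN_1$. The condition $\bN_p$ asks in addition that the next $p-1$ steps of the minimal free resolution be linear, and one would like to know whether it too passes to Segre products.

When the factors are polynomial rings over $\mathbb C$, the answer is due to Lascoux \cite{L} for two factors and to Rubei for three or more:

\begin{thm}[{\cite{R1,R2}}]\label{Rubei}
The Segre embedding of a product of at least three complex projective spaces of positive dimension satisfies $\bN_p$ if and only if $p \le 3$.
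\end{thm}

For other factors less is known. Rubei \cite{R1} showed that a failure of $\bN_p$ in one factor is inherited by the product. In the positive direction, Veer \cite{V} showed that if a Hibi ring satisfies $\bN_2$, then so does its Segre product with a polynomial ring. He proved the same for $\bN_3$ when the polynomial ring has two variables. This leaves open the product of two Hibi rings, and more generally of two arbitrary algebras.

Our main theorem answers this question, with no toric, smoothness or Cohen-Macaulay hypothesis. We write $k[x_0,\ldots,x_n]^{(d)}$ for the $d$th Veronese subring.

\begin{thm}\label{main}
Let $R$ and $R'$ be standard graded $k$-algebras.
\begin{enumerate}
\item If $R$ and $R'$ satisfy $\bN_2$, then so does $R \seg R'$.
\item If $R$ and $R'$ satisfy $\bN_3$, then so does $R \seg R'$, except possibly when $\chr k = 3$ and both $R$ and $R'$ have embedding dimension at least $5$.
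\item If $R$ satisfies $\bN_p$ and $p \le 2d+1$, then $R \seg k[x_0,x_1]^{(d)}$ satisfies $\bN_p$.
\item If $R$ satisfies $\bN_p$, $p \le d$ and $\chr k = 0$, then $R \seg k[x_0,\ldots,x_n]^{(d)}$ satisfies $\bN_p$ for every $n$.
\end{enumerate}
\end{thm}

\noindent Theorem~\ref{main} is proved in Theorem~\ref{lowp} and Corollary~\ref{veronese}. Polynomial rings show that the exception in (2) is needed and that the analogous statement fails for every $p \ge 4$. The bound in (3) is also optimal; see Remark~\ref{sharp}. Part (2) contains the positive half of Theorem~\ref{Rubei} and extends it to positive characteristic.

The paper is arranged as follows. Section~\ref{pre} fixes notation and recalls the case of two polynomial rings. In Section~\ref{obstruct} we collect obstructions to the conditions $\bN_p$. Section~\ref{modules} shows that certain rank one modules over a Segre product have resolutions that are linear for several steps. This is the ingredient needed for the main results, which are proved in Section~\ref{results}. Section~\ref{matroids} applies them to base rings of matroids.

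\section{Preliminaries}\label{pre}

\subsection{Green-Lazarsfeld Conditions}

Let $Q$ be a standard graded polynomial ring over $k$ and let $N$ be a finitely generated graded $Q$-module. Write $\beta_{i,j}(N) = \dim_k \Tor_i^Q(N,k)_j$ and
\[t_i(N) = \max\{j \mid \beta_{i,j}(N) \neq 0\},\]
with $t_i(N) = -\infty$ if $\Tor_i^Q(N,k) = 0$.

A standard graded algebra $R$ is always assumed to have $R_1 \neq 0$, and it is resolved over $\Sym R_1$. Thus $\beta_{i,j}(R) = 0$ when $i \ge 1$ and $j \le i$. We say that $R$ \textbf{satisfies $\bN_p$} if $t_i(R) \le i+1$ for $1 \le i \le p$. The \textbf{index} of $R$, denoted $\ind(R)$, is the supremum of all such $p \ge 0$. It does not change under extension of $k$ or adjunction of variables.

For a projective variety $X$, the original definition \cite{GL} also requires the coordinate ring to equal $\bigoplus_{d\ge0} H^0(X,\cO_X(d))$. This requirement passes to products by the K\"unneth formula, so our results hold under either convention.

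The following standard estimate is obtained by splitting a complex into short exact sequences.

\begin{lem}\label{chase}
If $\cdots \to C_1 \to C_0 \to N \to 0$ is an exact complex of finitely generated graded $Q$-modules, then $t_i(N) \le \max_{0 \le a \le i} t_{i-a}(C_a)$ for all $i$.
\end{lem}

\subsection{Segre Products}

Let $N$ be a graded $R$-module and $N'$ a graded $R'$-module. Then $N \seg N' = \bigoplus_d N_d \otimes_k N'_d$ is a graded module over $R \seg R'$, and hence over $\Sym(R_1 \otimes R_1')$. This construction is exact in each argument.

The Segre product of polynomial rings in $m$ and $n$ variables is defined by the $2 \times 2$ minors of a generic $m \times n$ matrix. Equivalently, it is the edge ring of the complete bipartite graph $K_{m,n}$. We use the following result, which builds on work of Lascoux \cite{L}, Hashimoto \cite{H} and Hashimoto and Kurano \cite{HK}. It is stated in this form by Greif and McCullough.

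\begin{thm}[{\cite[Theorem 1.2]{GM}}]\label{two}
The Segre product of polynomial rings in $m$ and $n$ variables satisfies $\bN_2$. It satisfies $\bN_3$ if and only if $\chr k \neq 3$ or $\min\{m,n\} \le 4$. It satisfies $\bN_p$ for some, equivalently every, $p \ge 4$ if and only if $\min\{m,n\} \le 2$.
\end{thm}

\subsection{Matroids}

We follow \cite{O} for matroid terminology. The \textbf{base ring} $k[M]$ of a matroid $M$ on a set $E$ is the subalgebra of $k[z, x_e \mid e \in E]$ generated by the monomials $z\prod_{e \in B} x_e$, where $B$ runs over the bases. It is graded by the exponent of $z$. Loops and coloops do not affect $k[M]$, and
\[k[M^*] \cong k[M], \qquad k[M \oplus M'] \cong k[M] \seg k[M'].\]

For $r,s \ge 1$, the \textbf{minimal matroid} $T_{r,s}$ is the binary matroid represented by $[I_r \mid J]$, where $J$ is the $r \times s$ matrix of ones. It is the graphic matroid of an $(r+1)$-cycle in which one edge has been replaced by $s$ parallel edges, and its dual is $T_{s,r}$. Its bases are the set $B_0$ of columns of $I_r$ and the $rs$ sets obtained from $B_0$ by one exchange. It follows that
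\begin{equation}\label{minimal}
k[T_{r,s}] \cong \bigl(k[x_1,\ldots,x_r] \seg k[y_1,\ldots,y_s]\bigr)[w],
\end{equation}
where the variable $w$ corresponds to $B_0$.

\section{Obstructions to the Conditions $\bN_p$}\label{obstruct}

We say that $R$ is a \textbf{retract} of $T$ if there are graded algebra maps $R \to T \to R$ whose composition is the identity. The next lemma is well known; see \cite{OHH}.

\begin{lem}\label{retract}
If $R$ is a retract of $T$, then $\beta_{i,j}(R) \le \beta_{i,j}(T)$ for all $i,j$. In particular, $\ind(T) \le \ind(R)$.
\end{lem}

\begin{proof}
The Betti numbers of $R$ are the dimensions of the graded pieces of the homology of the Koszul complex $\bigwedge R_1 \otimes R$. This complex is functorial in $R$, so its homology is a direct summand of that of $\bigwedge T_1 \otimes T$.
\end{proof}

A Segre product of retracts is a retract of the Segre product. Moreover, if $\Proj R$ contains a linear space $\P^n$, then $R$ maps onto a polynomial ring in $n+1$ variables. This map splits, so the polynomial ring is a retract of $R$. Taking $n = 0$ recovers Rubei's observation from \cite{R1}.

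\begin{cor}\label{upper}
If $R'$ has positive Krull dimension, then $\ind(R \seg R') \le \ind(R)$.
\end{cor}

\begin{proof}
After extending $k$, we may assume that $\Proj R'$ has a rational point. Then $R \cong R \seg k[x]$ is a retract of $R \seg R'$.
\end{proof}

\begin{lem}\label{cube}
The coordinate ring of $\P^1 \times \P^1 \times \P^1$ does not satisfy $\bN_4$.
\end{lem}

\begin{proof}
This ring has $8$ generators and Hilbert series $\sum_d (d+1)^3u^d = (1+4u+u^2)/(1-u)^4$. Hence
\[\sum_{i,j} (-1)^i \beta_{i,j}u^j = (1+4u+u^2)(1-u)^4 = 1 - 9u^2 + 16u^3 - 9u^4 + u^6.\]
So $\beta_{i,6} \neq 0$ for some even $i$, and necessarily $0 < i \le 4$.
\end{proof}

\section{Linear Syzygies of Rank One Modules}\label{modules}

Let $Y$ be a geometrically integral projective variety over $k$ and let $L$ be a very ample line bundle on $Y$. Set $W = H^0(Y,L)$ and let $M_L$ be the kernel of the evaluation map $W \otimes \cO_Y \to L$. Fix a nonzero finite-dimensional vector space $V$ and put $Q = \Sym(V \otimes W)$. For $j \ge 0$ we consider the graded $Q$-module
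\[N_j = \bigoplus_{n \ge 0} \Sym^n V \otimes H^0(Y, L^{n+j}),\]
whose $n$th summand lies in degree $n$. If $S = \Sym V$ and $R' = \bigoplus_{n\ge0} H^0(Y,L^n)$, then
\begin{equation}\label{shift}
S(-j) \seg R' \cong N_j(-j).
\end{equation}

The following proposition bounds the syzygies of $N_j$ using cohomology on $Y$ alone. Its proof begins with the kernel bundle description of Koszul cohomology due to Green and Lazarsfeld; see \cite[Section 1.8.D]{La}.

\begin{prop}\label{vanish}
Let $i,j \ge 0$ and $q \ge 1$. Suppose that
\[H^1\Bigl(Y, \textstyle\bigwedge^a (V \otimes M_L) \otimes L^{j+q+i-a}\Bigr) = 0 \qquad \text{for } 0 \le a \le i+1.\]
Then $\beta_{i,i+q}(N_j) = 0$.
\end{prop}

\begin{proof}
Let $\P = \Proj \Sym V$ and work on $Z = \P \times Y$, omitting pullbacks from the notation. Put $A = \cO_\P(1) \boxtimes L$ and $U = V \otimes W$. Let $K$ be the kernel of $U \otimes \cO_Z \to A$, and set $F = A^{q-1} \otimes L^j$. The space $\Tor_i^Q(N_j,k)_{i+q}$ is the homology of
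\[\textstyle\bigwedge^{i+1} U \otimes H^0(F) \to \bigwedge^i U \otimes H^0(F \otimes A) \to \bigwedge^{i-1} U \otimes H^0(F \otimes A^2).\]
The kernel of the second map is $H^0(\bigwedge^i K \otimes F \otimes A)$. By the exact sequence
\[0 \to \textstyle\bigwedge^{i+1} K \otimes F \to \bigwedge^{i+1} U \otimes F \to \bigwedge^i K \otimes F \otimes A \to 0,\]
the homology embeds in $H^1(Z, \bigwedge^{i+1} K \otimes F)$. We show that this group is zero.

The map $U \otimes \cO_Z \to A$ factors through $V \otimes L$, which gives an exact sequence of vector bundles
\[0 \to V \otimes M_L \to K \to \Omega_\P(1) \boxtimes L \to 0.\]
Therefore $\bigwedge^{i+1} K \otimes F$ has a filtration with quotients
\[\Omega_\P^b(b+q-1) \boxtimes \Bigl(\textstyle\bigwedge^a(V \otimes M_L) \otimes L^{b+q-1+j}\Bigr), \qquad a+b = i+1.\]
Since $q \ge 1$, we have $H^1(\P,\Omega_\P^b(b+q-1)) = 0$ for every $b \ge 0$. The second factor has no $H^1$ by hypothesis, because $b+q-1+j = j+q+i-a$. The K\"unneth formula now shows that each quotient has no $H^1$.
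\end{proof}

When $Y$ is a projective space, each increase in $j$ gives one more linear step.

\begin{cor}\label{linear}
Let $Y = \Proj \Sym W$ and $L = \cO_Y(1)$. Then, over any field, $t_i(N_j) \le i$ for $0 \le i \le j$.
\end{cor}

\begin{proof}
Here $M_L = \Omega_Y(1)$. Thus $\bigwedge^a(V \otimes M_L)$ is a direct sum of bundles
\[G = \Omega_Y^{a_1}(a_1) \otimes \cdots \otimes \Omega_Y^{a_s}(a_s), \qquad a_1,\ldots,a_s \ge 1, \quad a_1 + \cdots + a_s = a.\]
In particular $s \le a$.

Truncating the Koszul complex gives a left resolution of $\Omega_Y^{c}(c)$ whose $h$th term is a sum of copies of $\cO_Y(-1-h)$. Tensoring these resolutions, we obtain a left resolution of $G$ whose $h$th term is a sum of copies of $\cO_Y(-s-h)$. If $\ell \ge s-1$, then $H^{1+h}(\cO_Y(\ell-s-h)) = 0$ for all $h \ge 0$, and so $H^1(G(\ell)) = 0$.

Now let $i \le j$, $q \ge 1$ and $a \le i+1$. Then $\ell = j+q+i-a \ge j \ge i \ge s-1$. Proposition~\ref{vanish} gives $\beta_{i,i+q}(N_j) = 0$.
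\end{proof}

\section{Main Results}\label{results}

We now resolve the factors and take Segre products term by term. Applying such a functor to a free resolution and then estimating each term is a device from the study of diagonal and Veronese subalgebras \cite{CHTV,BCR}. The estimate needed in our setting is Corollary~\ref{linear}.

\begin{thm}\label{lowp}
Let $p \le 3$, and let $R$ and $R'$ be standard graded algebras satisfying $\bN_p$. If $p = 3$ and $\chr k = 3$, assume that $\min\{\dim_k R_1, \dim_k R_1'\} \le 4$. Then $R \seg R'$ satisfies $\bN_p$.
\end{thm}

\begin{proof}
Put $V = R_1$ and $W = R_1'$. Let $S = \Sym V$, $S' = \Sym W$ and $Q = \Sym(V \otimes W)$. Note that $(R \seg R')_1 = V \otimes W$. Let $F_\bullet$ and $G_\bullet$ be the minimal free resolutions of $R$ over $S$ and of $R'$ over $S'$. Then $F_0 = S$, and $F_a$ is a sum of copies of $S(-a-1)$ for $1 \le a \le p$. The same holds for $G_\bullet$ over $S'$.

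Since $\seg$ is exact in each argument, the total complex of $F_\bullet \seg G_\bullet$ is a resolution of $R \seg R'$ by finitely generated graded $Q$-modules. By Lemma~\ref{chase}, it suffices to prove that
\begin{equation}\label{goal}
t_i(F_a \seg G_b) \le a+b+i+1 \qquad \text{whenever } a+b+i \le p.
\end{equation}
The hypotheses are symmetric in $R$ and $R'$, so we may assume that $a \ge b$. Let $N_j$ be the modules of Corollary~\ref{linear}. For $c \ge c'$ we have $S(-c) \seg S'(-c') \cong N_{c-c'}(-c)$. There are four cases.

\smallskip
\noindent\textbf{Case 1:} $a = b = 0$.

Here $F_0 \seg G_0 = S \seg S'$, which satisfies $\bN_p$ by Theorem~\ref{two}. This is the only place where the characteristic matters.

\smallskip
\noindent\textbf{Case 2:} $a \ge 1$ and $b = 0$.

The module $F_a \seg G_0$ is a sum of copies of $N_{a+1}(-a-1)$. We have $i \le p - a \le 2 \le a+1$, so Corollary~\ref{linear} gives $t_i(N_{a+1}) \le i$. Hence $t_i(F_a \seg G_0) \le a+i+1$.

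\smallskip
\noindent\textbf{Case 3:} $a = b = 1$.

The module $F_1 \seg G_1$ is a sum of copies of $(S \seg S')(-2)$, and $i \le 1$. Since $S \seg S'$ is defined by quadrics, $t_i(F_1 \seg G_1) \le i+3$.

\smallskip
\noindent\textbf{Case 4:} $a = 2$ and $b = 1$.

Now $i = 0$, and $F_2 \seg G_1$ is a sum of copies of $N_1(-3)$. This module is generated in degree $3$.

\smallskip
In each case \eqref{goal} holds.
\end{proof}

For example, the Hibi ring of a disjoint union of two posets is the Segre product of their Hibi rings. So Theorem~\ref{lowp} extends Veer's results to the product of any two Hibi rings, subject to the stated condition in characteristic $3$. Combined with Section~\ref{obstruct}, the theorem often determines the index exactly.

\begin{cor}\label{exact}
Suppose that $\chr k \neq 3$ and that $R$ and $R'$ have positive Krull dimension. Then
\[\min\{\ind(R),\ind(R'),3\} \le \ind(R \seg R') \le \min\{\ind(R),\ind(R')\}.\]
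The lower bound is attained if $\Proj R$ and $\Proj R'$ each contain a plane.
\end{cor}

\begin{proof}
The two bounds are Theorem~\ref{lowp} and Corollary~\ref{upper}. If both schemes contain a plane, then the coordinate ring of $\P^2 \times \P^2$ is a retract of $R \seg R'$. That ring fails $\bN_4$ by Theorem~\ref{two}.
\end{proof}

\begin{cor}\label{segre}
Let $s \ge 2$ and $n_1 \ge n_2 \ge \cdots \ge n_s \ge 1$. The index of the Segre embedding of $\P^{n_1} \times \cdots \times \P^{n_s}$ is
\[\begin{cases}
\infty & \text{if } s = 2 \text{ and } n_2 = 1,\\
2 & \text{if } \chr k = 3 \text{ and } n_2 \ge 4,\\
3 & \text{otherwise.}
\end{cases}\]
\end{cor}

\begin{proof}
Start with $\P^{n_1}$ and multiply by the other factors one at a time. Theorem~\ref{lowp} shows that $\bN_2$ always holds. It also gives $\bN_3$ if $\chr k \neq 3$ or $n_2 \le 3$, since in the latter case every new factor has embedding dimension at most $4$.

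If $\chr k = 3$ and $n_2 \ge 4$, then the ring of $\P^4 \times \P^4$ is a retract, and it fails $\bN_3$ by Theorem~\ref{two}. If $s \ge 3$, then the ring in Lemma~\ref{cube} is a retract, so $\bN_4$ fails. When $s = 2$, the statements about $p \ge 4$ are part of Theorem~\ref{two}.
\end{proof}

For $p \ge 4$ some extra hypothesis is necessary. The next theorem places all of it on one factor and leaves the other factor arbitrary.

\begin{thm}\label{highp}
Let $R$ satisfy $\bN_p$ and put $V = R_1$. Let $(Y,L)$ be as in Section~\ref{modules}, and assume that $R' = \bigoplus_{n \ge 0} H^0(Y,L^n)$ is standard graded. Suppose that
\begin{enumerate}
\item[(i)] $(\Sym V) \seg R'$ satisfies $\bN_p$, and
\item[(ii)] $H^1(Y, \bigwedge^a(V \otimes M_L) \otimes L^\ell) = 0$ for all $0 \le a \le p$ and $\ell \ge 2$.
\end{enumerate}
Then $R \seg R'$ satisfies $\bN_p$. Moreover, both \textup{(i)} and \textup{(ii)} hold if the groups in \textup{(ii)} vanish for all $0 \le a \le p+1$ and $\ell \ge 1$.
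\end{thm}

\begin{proof}
Let $F_\bullet$ be the minimal free resolution of $R$ over $\Sym V$. Then $F_\bullet \seg R'$ resolves $R \seg R'$. By Lemma~\ref{chase}, we need $t_i(F_c \seg R') \le c+i+1$ whenever $c + i \le p$. For $c = 0$ this is (i).

For $c \ge 1$, the module $F_c \seg R'$ is a sum of copies of $N_{c+1}(-c-1)$ by \eqref{shift}. We apply Proposition~\ref{vanish} with $j = c+1$ and any $q \ge 1$. The exterior powers that occur there have $a \le i+1 \le p$, and the exponents of $L$ are at least $j+q-1 \ge 2$. So (ii) gives $t_i(N_{c+1}) \le i$, as required.

For the last statement, only (i) needs proof. It follows from Proposition~\ref{vanish} with $j = 0$, $q \ge 2$ and $i \le p$, where now $a \le p+1$ and the exponents of $L$ are at least $1$.
\end{proof}

\begin{cor}\label{veronese}
Let $R$ satisfy $\bN_p$. Then $R \seg k[x_0,\ldots,x_n]^{(d)}$ satisfies $\bN_p$ in each of the following cases:
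\begin{enumerate}
\item $n = 1$ and $p \le 2d+1$;
\item $\chr k = 0$ and $p \le d$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $Y = \P^n$ and $L = \cO(d)$ in Theorem~\ref{highp}.

Suppose first that $n = 1$. Then $(\Sym V) \seg R'$ is the coordinate ring of the rational normal scroll $S(d,\ldots,d)$. It is resolved by an Eagon-Northcott complex, so (i) holds for every $p$. Since $M_L \cong \cO(-1)^{\oplus d}$, the bundle in (ii) is a sum of copies of $\cO(\ell d - a)$. This has no $H^1$, because $\ell d - a \ge 2d - p \ge -1$.

Now suppose that $\chr k = 0$ and $p \le d$. The sequence defining $M_L$ shows that $M_L$ is $1$-regular with respect to $\cO(1)$. Hence $M_L^{\otimes a}$ is $a$-regular \cite[Proposition 1.8.9]{La}. It follows that $H^1(M_L^{\otimes a} \otimes L^\ell) = 0$ for $a \le d+1$ and $\ell \ge 1$. In characteristic $0$, the bundle $\bigwedge^a(V \otimes M_L)$ is a direct summand of $(V \otimes M_L)^{\otimes a}$. So the last statement of Theorem~\ref{highp} applies.
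\end{proof}

\begin{rmk}\label{sharp}
The bound $2d+1$ cannot be raised. For $d = 1$, take $R$ to be the coordinate ring of $\P^1 \times \P^1$ and use Lemma~\ref{cube}. For $d \ge 2$, take $R$ to be the coordinate ring of a complex conic. The product is then $\P^1 \times \P^1$ embedded by $\cO(2,d)$, which has index $2d+1$ by the theorem of Gallego and Purnaprajna \cite{GP}. In both examples $R$ is a quadric hypersurface ring, so it satisfies $\bN_p$ for every $p$.
\end{rmk}

\section{Application to Base Rings of Matroids}\label{matroids}

The quadratic form of White's conjecture \cite{W} asserts that every base ring satisfies $\bN_1$; see \cite{Lar} for a recent account. Here we determine when the conditions $\bN_p$ with $p \ge 3$ hold. The arguments do not depend on that conjecture. The corresponding classification for edge rings of bipartite graphs was given in \cite{GM} by means of forbidden induced subgraphs. We use forbidden minors in the same way, and one of our obstructions comes from that paper.

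The base ring of a minor of $M$ is a retract of $k[M]$. Indeed, if $e$ is neither a loop nor a coloop, then $k[M \backslash e]$ is the subring generated by the bases avoiding $e$. A retraction is obtained by setting $x_e = 0$. Contractions are handled by duality.

Let $H$ be the loopless matroid of rank $2$ whose parallel classes have sizes $2$, $2$ and $1$.

\begin{lem}\label{forbidden}
The ring $k[U_{2,4}]$ does not satisfy $\bN_2$. The rings $k[H]$ and $k[H^*]$ do not satisfy $\bN_3$.
\end{lem}

\begin{proof}
The ring $k[U_{2,4}]$ is the complete intersection defined by $y_{12}y_{34} - y_{13}y_{24}$ and $y_{12}y_{34} - y_{14}y_{23}$. Hence $\beta_{2,4}(k[U_{2,4}]) = 1$.

Let the parallel classes of $H$ be $\{a_1,a_2\}$, $\{b_1,b_2\}$ and $\{c\}$. Consider the bipartite graph with parts $\{a_1,a_2,c'\}$ and $\{b_1,b_2,c''\}$ containing every edge except $c'c''$. Setting $c' = c'' = c$ maps its edge ring onto $k[H]$, preserving the standard grading. This map is injective. Indeed, in a product of $d$ edges, the exponent of $c'$ is $d$ minus the sum of the exponents of $a_1$ and $a_2$, and similarly for $c''$. By \cite[Lemma 3.5]{GM}, this edge ring is Gorenstein of codimension $3$ and has $\beta_{3,5} \neq 0$. Finally, $k[H^*] \cong k[H]$.
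\end{proof}

\begin{prop}\label{structure}
Let $M$ be a connected matroid with at least two elements. If $M$ has no minor isomorphic to $U_{2,4}$, $H$ or $H^*$, then $M$ is a minimal matroid.
\end{prop}

\begin{proof}
By Tutte's theorem \cite[Theorem 6.5.4]{O}, $M$ is binary. We use induction on the number of elements. If there are two, then $M = T_{1,1}$. Otherwise, for any element $e$, one of $M \backslash e$ and $M/e$ is connected \cite[Theorem 4.3.1]{O}. The hypothesis and the conclusion are both closed under duality, so we may assume that $M \backslash e$ is connected. By induction, $M \backslash e = T_{r,s}$.

Thus $M$ is represented over $\mathbb F_2$ by $[I_r \mid J \mid v]$ for some nonzero column $v$. Let $w$ be the number of ones in $v$. If $w = r$, then $M = T_{r,s+1}$. So assume that $w < r$.

\smallskip
\noindent\textbf{Case 1:} $s \ge 2$.

Choose one row in which $v$ has a one and another in which it has a zero. Contract the columns of $I_r$ belonging to all other rows, and delete all but two columns of $J$. The remaining columns are $(1,0)$, $(0,1)$, $(1,1)$, $(1,1)$ and $(1,0)$. They represent $H$, a contradiction.

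\smallskip
\noindent\textbf{Case 2:} $s = 1$.

The dual $M^*$ is loopless of rank $2$, with parallel classes of sizes $w$, $r-w+1$ and $1$. Since $r - w + 1 \ge 2$ and $M^*$ has no minor $H$, we must have $w = 1$. Then $M^* = T_{2,r}$, and so $M = T_{r,2}$.
\end{proof}

\begin{thm}\label{matroid}
Let $M$ be a nonempty matroid with no loops or coloops.
\begin{enumerate}
\item If $k[M]$ satisfies $\bN_2$, then $M$ is binary.
\item If $k[M]$ satisfies $\bN_3$, then $M$ is a direct sum of minimal matroids. The converse holds if $\chr k \neq 3$.
\item $k[M]$ satisfies $\bN_p$ for some, equivalently every, $p \ge 4$ if and only if $M \cong T_{r,s}$ with $\min\{r,s\} \le 2$, or $M \cong T_{1,1} \oplus T_{r,s}$ with $\min\{r,s\} = 1$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Lemmas~\ref{retract} and \ref{forbidden} and Tutte's theorem.

If $k[M]$ satisfies $\bN_3$, the same lemmas exclude $U_{2,4}$, $H$ and $H^*$ as minors. Proposition~\ref{structure} then shows that every connected component of $M$ is minimal. Conversely, let $\chr k \neq 3$. Each $k[T_{r,s}]$ satisfies $\bN_3$ by \eqref{minimal} and Theorem~\ref{two}. By Theorem~\ref{lowp}, so does any Segre product of these rings. This proves (2).

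For (3), suppose that $k[M]$ satisfies $\bN_4$. By (2), $M$ is a direct sum of minimal matroids. By \eqref{minimal}, every $k[T_{r,s}]$ has the ring of $\P^1$ as a retract. If $\min\{r,s\} \ge 2$, it also has the ring of $\P^1 \times \P^1$ as a retract. So Lemma~\ref{cube} leaves two possibilities.

The first is that $M = T_{r,s}$ is connected. Then $\min\{r,s\} \le 2$ by \eqref{minimal} and Theorem~\ref{two}. The second is that $M$ has two components, each of the form $T_{r,s}$ with $\min\{r,s\} = 1$. The base ring of such a component is a polynomial ring in $r+s$ variables. By Theorem~\ref{two}, one of the two components has only two elements and is therefore $T_{1,1}$.

Conversely, each of the listed matroids satisfies $\bN_p$ for every $p$, by \eqref{minimal} and Theorem~\ref{two}.
\end{proof}

\begin{rmk}
Theorem~\ref{matroid} is not a complete classification for $p = 2$, since we do not know whether the converse of (1) holds. For $p = 3$ in characteristic $3$, the converse of (2) is false: $T_{5,5}$ is a counterexample. We have not determined exactly which direct sums of minimal matroids satisfy $\bN_3$ in that characteristic.
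\end{rmk}

\end{document}
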